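\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{que}[thm]{Question}

\numberwithin{equation}{section}

\newcommand*{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes}_{#1}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\EE}{\mathscr{E}'}
\newcommand*{\AN}{\mathscr{A}}
\newcommand*{\fg}{\mathfrak{g}}
\newcommand*{\fh}{\mathfrak{h}}
\newcommand*{\fk}{\mathfrak{k}}
\newcommand*{\fr}{\mathfrak{r}}
\newcommand*{\fs}{\mathfrak{s}}
\newcommand*{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
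\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{dh}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}
\DeclareMathOperator{\wdh}{w.dh}
\DeclareMathOperator{\wdg}{w.dg}
\DeclareMathOperator{\wdb}{w.db}

\title[Distributions and homological dimensions]{Algebras of distributions on Lie groups, their envelopes and homological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aristov [arXiv:2510.26249] asked for the homological dimensions of three algebras attached to a connected real Lie group: the algebra of compactly supported distributions, its Arens--Michael envelope, and its envelope with respect to Banach PI-algebras. We determine all of them. For the first algebra the answer is the codimension of a maximal compact subgroup. For the envelopes it is the codimension of the product of this subgroup and a Levi subgroup normalized by it. These values are attained on every non-zero Banach module. The first formula is also extended to groups with infinitely many components.
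\end{abstract}

\maketitle

\section{Introduction}

Homological dimensions of topological algebras have been studied since the work of Helemskii and Taylor in the early 1970s. One of the first computations was Taylor's: the convolution algebra of distributions on a compact Lie group has bidimension zero \cite[Proposition~7.3]{T2}. Recently Aristov found these invariants for the algebra of analytic functionals on a connected complex Lie group and for some of its completions. He then posed the real counterpart \cite[Question~1.1]{Ar_dim}: \emph{if $G$ is a connected real Lie group, what are the homological dimensions of the algebra $\EE(G)$ of compactly supported distributions, of its Arens--Michael envelope $\widehat{\EE}(G)$, and of its PI-envelope $\widehat{\EE}(G)^{\mathrm{PI}}$?} He notes that he knows of no result in this direction other than Taylor's.

The aim of this paper is to answer all three parts of the question. Let $\fg$ be the Lie algebra of $G$, let $\fk$ be the Lie algebra of a maximal compact subgroup $K$, and let $\fs$ be a Levi subalgebra invariant under $K$. We show that \emph{the global dimension and the bidimension of $\EE(G)$ equal $\dim\fg/\fk$, whereas the projective and weak dimensions of both envelopes equal $\dim\fg/(\fs+\fk)$} (Theorem~\ref{main}).

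The argument gives more. The formula for $\EE(G)$ extends to every Lie group whose group of components has finite cohomological dimension over $\CC$ (Theorem~\ref{general}). The maximal dimension is attained on each non-zero Banach module (Theorem~\ref{banach}). Finally, the two codimensions coincide exactly when the map from $\EE(G)$ to an envelope is a homological epimorphism (Theorem~\ref{epi}). This last consequence answers \cite[Question~1.2]{Ar_aahe}.

\subsection*{Connection with continuous cohomology}
The number $\dim G/K$ is the expected one. By the theorems of van Est \cite{vE} and Hochschild--Mostow \cite{HM}, the continuous cohomology of $G$ is computed by invariant forms on $G/K$. Its behaviour in the top degree is governed by Poincar\'e duality, due to Hazewinkel \cite{Ha} for Lie algebras and to Blanc and Wigner \cite{BW} for Lie groups. We rely on both ideas.

Topological homology, however, deals with jointly continuous modules, and $C^\infty(G)$ is not such a module over $\EE(G)$ when $\dim G>0$. So the usual injective resolutions are unavailable, and we work with currents instead. The passage from the trivial module to the bidimension is a Hopf algebra argument, used for topological algebras by Pirkovskii \cite{Pi06}. For disconnected groups we adapt Fel'dman's argument for group extensions \cite{Fe}. Theorem~\ref{banach} is analogous to results of Pirkovskii on nuclear Fr\'echet algebras with Van den Bergh duality \cite{Pi12}.

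\subsection*{Reduction to the complex case}
A homomorphism from $\EE(G)$ to a Banach algebra gives a norm-continuous representation of $G$. Such a representation extends to the universal complexification $Q$, so the envelopes of $\EE(G)$ are those of the algebra $\AN(Q)$ of analytic functionals.

The closest earlier result is \cite[Theorem~3.1]{Ar_dim}. It expresses the dimensions of these envelopes through a decomposition of the linearization of $Q$. The map $G\to Q$ need not be locally injective and $Q$ need not be linear, so this does not immediately give a formula in terms of $G$. We take a different route and construct a homogeneous space of $Q$ that is biholomorphic to $\fg_\CC/(\fs+\fk)_\CC$. Its de Rham complex yields the required resolution.

Two things are taken from \cite{Ar_aahe}. One is the theorem that the envelopes of $\AN(Q)$ are homological epimorphisms (Theorem~\ref{aristov} below). The other is the technique of obtaining projectivity over $\AN(Q)$ by integration over a compact subgroup.

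\subsection*{Open questions}
Our results leave two points on disconnected groups unresolved.

\begin{que}
Does finiteness of the global dimension of $\EE(G)$ force the group of components of $G$ to have finite cohomological dimension over $\CC$?
\end{que}

\begin{que}
What are the dimensions of the two envelopes when $G$ has infinitely many components?
\end{que}

\section{Preliminary definitions and notation}

\subsection*{Distributions and analytic functionals}
All Lie groups have at most countably many components. A \emph{$\ptn$-algebra} is a complete locally convex unital complex algebra with jointly continuous multiplication. Modules are unital, complete and jointly continuous. The symbol $\ptn$ denotes the complete projective tensor product.

For a real manifold $M$, let $\EE(M)$ be the strong dual of $C^\infty(M)$. For a complex manifold $M$, let $\AN(M)$ be the strong dual of $\mathcal{O}(M)$. These spaces are nuclear and reflexive, and
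$$
\EE(M)\ptn\EE(M')\cong\EE(M\times M'),\qquad \AN(M)\ptn\AN(M')\cong\AN(M\times M').
$$
For a real Lie group $G$, convolution makes $\EE(G)$ a $\ptn$-Hopf algebra. The same holds for $\AN(G)$ when $G$ is complex.

By the Hahn--Banach theorem, the delta-functions $\delta_g$ span a dense subspace. Hence a continuous linear map between modules is a morphism as soon as it commutes with every $\delta_g$. We often write formulas only on delta-functions. Each such formula is a composition of Hopf operations and module actions, and so defines a continuous map.

A smooth (respectively holomorphic) character $\chi$ of $G$ defines a one-dimensional module $\CC_\chi$, left or right. The trivial module is denoted by $\CC$.

\subsection*{Envelopes}
The \emph{Arens--Michael envelope} $\widehat A$ of a $\ptn$-algebra $A$ is its completion with respect to all continuous submultiplicative seminorms. The \emph{PI-envelope} $\widehat A^{\mathrm{PI}}$ uses only those seminorms for which the associated Banach algebra satisfies a polynomial identity \cite{Ar_smash}. Every continuous character and every topological automorphism of $A$ extends to both envelopes.

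For a connected complex Lie group $Q$, both envelopes of $\AN(Q)$ are nuclear Fr\'echet algebras; see \cite{Ar_smash} and \cite[\S\,1]{Ar_dim}.

\subsection*{Dimensions and homological epimorphisms}
We follow \cite{X1}. A complex is \emph{admissible} if it has a contracting homotopy consisting of continuous linear maps. A module is \emph{projective} if it is a retract of a free module $A\ptn E$. The functors $\Ext$ and $\Tor$ are computed from admissible projective resolutions.

The least length of such a resolution of $M$ is denoted by $\hd_AM$. It equals the supremum of those $n$ for which $\Ext^n_A(M,-)\ne0$. The \emph{global dimension} $\dg A$ is the supremum of $\hd_AM$ over all left modules. The \emph{bidimension} $\db A$ is the dimension of $A$ as a bimodule. One always has $\dg A\le\db A$.

For Fr\'echet algebras, flat resolutions give the weak dimensions $\wdh$, $\wdg$ and $\wdb$ \cite{Pi08}. Each is at most its projective counterpart, and $\wdh_AM\le\wdg A\le\wdb A$. If $\Tor_n^A(N,M)\neq0$ for some Fr\'echet module $N$, then $\wdh_AM\ge n$.

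A homomorphism $A\to D$ is a \emph{homological epimorphism} if, for some (equivalently, every) projective bimodule resolution $F_\bullet$ of $A$, the complex
$$
0\leftarrow D\leftarrow D\ptens{A}F_\bullet\ptens{A}D
$$
is admissible. In this case $\db D\le\db A$, and the groups $\Tor$ and $\Ext$ of $D$-modules are the same over $A$ and over $D$. A composition of homological epimorphisms is again one. See \cite[\S\,1]{T2} for these facts.

\begin{thm}\label{aristov}
\cite[Theorem~3.1]{Ar_aahe}
For every connected complex Lie group $Q$, the maps from $\AN(Q)$ to $\widehat{\AN}(Q)$ and to $\widehat{\AN}(Q)^{\mathrm{PI}}$ are homological epimorphisms.
\end{thm}

\subsection*{Two invariants of a Lie group}
Let $G$ be a connected real Lie group with Lie algebra $\fg$, and let $K$ be a maximal compact subgroup with Lie algebra $\fk$. Then $K$ is connected and $G/K$ is diffeomorphic to a Euclidean space \cite[Chapter~14]{HN}. By a theorem of Mostow \cite{Mo}, $\fg$ has a Levi subalgebra $\fs$ invariant under $\Ad K$. Fix one and put
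$$
d(G):=\dim\fg/\fk,\qquad b(G):=\dim\fg/(\fs+\fk).
$$
Theorem~\ref{main} shows in particular that $b(G)$ does not depend on the choices made.

\section{Homological dimensions: statement of the main results}

This section contains the statements. The proofs occupy \S\S\,\ref{s:dist}--\ref{s:last}.

\subsection*{The three algebras}

\begin{thm}\label{main}
Let $G$ be a connected real Lie group.

\emph{(A)} We have
$$
\dg\EE(G)=\db\EE(G)=\hd_{\EE(G)}\CC=d(G).
$$
Moreover, $\Tor^{\EE(G)}_{d(G)}(\CC_\chi,\CC)\cong\CC$ for $\chi=\det\Ad$.

\emph{(B)} If $D$ is $\widehat{\EE}(G)$ or $\widehat{\EE}(G)^{\mathrm{PI}}$, then
$$
\dg D=\db D=\hd_D\CC=\wdg D=\wdb D=\wdh_D\CC=b(G).
$$
\end{thm}

The algebra $\EE(G)$ is not a Fr\'echet algebra in general, and flatness has several meanings in that setting. The last assertion of~(A) shows that the weak dimension measured by the vanishing of $\Tor$ is $d(G)$ as well.

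The first formula in~(A) is a special case of the next result. Here $\cd_\CC\Gamma$ denotes the projective dimension of the trivial module over the abstract group algebra $\CC[\Gamma]$.

\begin{thm}\label{general}
Let $G$ be a real Lie group with identity component $G^\circ$, and let $\Gamma=G/G^\circ$. If $\cd_\CC\Gamma<\infty$, then
$$
\dg\EE(G)=\db\EE(G)=\hd_{\EE(G)}\CC=d(G^\circ)+\cd_\CC\Gamma.
$$
\end{thm}

\subsection*{Banach modules and homological epimorphisms}

\begin{thm}\label{banach}
Let $G$ be a connected real Lie group, and let $D$ be one of the algebras $\EE(G)$, $\widehat{\EE}(G)$ and $\widehat{\EE}(G)^{\mathrm{PI}}$. Then $\hd_DM=\dg D$ for every non-zero Banach $D$-module $M$.
\end{thm}

\begin{thm}\label{epi}
Let $G$ be a connected real Lie group, and let $D$ be either envelope of $\EE(G)$. The following conditions are equivalent:

\emph{(1)} $\EE(G)\to D$ is a homological epimorphism;

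\emph{(2)} $\dg D=\dg\EE(G)$;

\emph{(3)} the Levi subalgebras of $\fg$ are compact.
\end{thm}

We can also say which values occur.

\begin{co}
A pair $(d,b)$ of non-negative integers equals $(\dg\EE(G),\dg\widehat{\EE}(G))$ for some connected Lie group $G$ if and only if $d=b$ or $d\ge b+2$.
\end{co}

\begin{proof}
We have $d(G)-b(G)=\dim\fs/(\fs\cap\fk)$. If $\fs$ is compact, this is zero by Theorem~\ref{epi}. Otherwise $\fs\cap\fk$ is compactly embedded in $\fs$, so its codimension is at least the dimension of the associated symmetric space, which is at least~$2$. The groups $\RR^b$ and $\RR^b\times\mathrm{SO}_0(m,1)$, $m\ge2$, realize all the listed pairs.
\end{proof}

\begin{exm}
The pair $(d(G),b(G))$ is $(2,0)$ for $\mathrm{SL}_2(\RR)$ and $(3,0)$ for its universal cover $\widetilde S$. It is $(7,4)$ for the Poincar\'e group, $(3,3)$ for the Heisenberg group, and $(2,2)$ for the Heisenberg group with compact centre.

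Let $z$ generate the centre of $\widetilde S$, and put $G=(\widetilde S\times\RR)/\langle(z,1)\rangle$. The radical of $G$ is $\RR$, but $\fs+\fk=\fg$, so the pair is $(3,0)$. Thus $b(G)$ cannot be read off from the radical alone.
\end{exm}

\section{Proof of the theorems on distributions}\label{s:dist}

The proof has three steps:
\begin{itemize}
\item reduction to the trivial module;
\item construction of a resolution for a connected group;
\item passage to groups with many components.
\end{itemize}
The first two steps are carried out for real and complex groups together, since the complex case is needed in \S\,\ref{s:env}. In these steps $A$ denotes $\EE(G)$ if $G$ is real and $\AN(G)$ if $G$ is complex.

\subsection*{Reduction to the trivial module}
The following facts are standard for Hopf algebras; cf.\ \cite[\S\S\,2--3]{Pi06}.

\begin{lm}\label{hopf}
\emph{(A)} If $P$ is a projective module and $M$ is any module, then $P\ptn M$ with the diagonal action is projective.

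\emph{(B)} $\dg A=\db A=\hd_A\CC$.

\emph{(C)} Let $\gamma\colon G\to Q$ be a smooth homomorphism from a real Lie group to a complex Lie group, and let $A'=\AN(Q)$. Suppose that $0\leftarrow\CC\leftarrow A'\ptens{A}P_\bullet$ is admissible for some projective resolution $P_\bullet$ of $\CC$ over $A=\EE(G)$. Then the induced map $A\to A'$ is a homological epimorphism.
\end{lm}

\begin{proof}
(A) The map $\delta_g\otimes x\mapsto\delta_g\otimes\delta_gx$ is an isomorphism from the free module $A\ptn M$ onto $A\ptn M$ with the diagonal action. The assertion follows by tensoring with a space and passing to retracts.

(B) For a left module $X$, let $\mathcal B(X)$ be the space $A\ptn X$ with the bimodule structure
$$
\delta_g\cdot(\delta_u\otimes x)\cdot\delta_h=\delta_{guh}\otimes\delta_gx.
$$
The functor $\mathcal B$ preserves admissibility, and $\mathcal B(\CC)=A$. The change of variables $(u,v)\mapsto(v,v^{-1}u)$ on $G\times G$ identifies $\mathcal B(A)$ with the free bimodule $A\ptn A$. So $\mathcal B$ takes projective modules to projective bimodules. Therefore $\db A\le\hd_A\CC\le\dg A\le\db A$.

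(C) Let $\mathcal B'$ be the same functor for $A'$. The formula
$$
\delta_p\otimes(\delta_u\otimes x)\otimes\delta_q\mapsto\delta_{p\gamma(u)q}\otimes(\delta_p\otimes x)
$$
defines a natural map $A'\ptens{A}\mathcal B(X)\ptens{A}A'\to\mathcal B'(A'\ptens{A}X)$. For $X=A$ it is induced by the biholomorphism $(p,q)\mapsto(pq,p)$ of $Q\times Q$. Hence it is an isomorphism for every projective $X$. The resolution $\mathcal B(P_\bullet)$ of $A$ is thus carried to $\mathcal B'(A'\ptens{A}P_\bullet)$, which is admissible over $\mathcal B'(\CC)=A'$.
\end{proof}

\subsection*{The de Rham resolution}
Let $G$ be a connected real or complex Lie group. Let $H$ be a closed connected subgroup, complex if $G$ is complex, with Lie algebra $\fh$. We make two assumptions.

(a) $H$ contains a compact connected subgroup $U$ whose Lie algebra spans $\fh$ over the ground field of $G$. (In the real case this means $H=U$.)

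(b) $X=G/H$ is diffeomorphic to $\RR^n$, respectively biholomorphic to $\CC^n$.

Write $\Omega^p(X)$ for the space of smooth complex-valued, respectively holomorphic, $p$-forms. Let $P_p$ be its strong dual, on which $G$ acts by direct images. Transposing the augmented de Rham complex gives
\begin{equation}\label{res}
0\leftarrow\CC\leftarrow P_0\leftarrow P_1\leftarrow\cdots\leftarrow P_n\leftarrow0.
\end{equation}

\begin{pr}\label{derham}
\emph{(A)} The complex \eqref{res} is a projective resolution of $\CC$ over $A$. Each $P_p$ is a retract of a finitely generated free module.

\emph{(B)} For $\chi=\det\Ad$, the spaces $\Ext^n_A(\CC,\CC_\chi)$ and $\Tor_n^A(\CC_\chi,\CC)$ are one-dimensional.
\end{pr}

\begin{proof}
(A) By~(b), the radial homotopy from the Poincar\'e lemma is defined on $X$ and is continuous. Its transpose shows that \eqref{res} is admissible.

Let $W_p$ be the $p$-th exterior power of $\fg/\fh$, complexified in the real case. Forms of degree $p$ on $X$ are the smooth, respectively holomorphic, maps $G\to W_p^*$ that are invariant under $H$. Here $H$ acts by right translations on $G$ and by the coadjoint action on $W_p^*$. Since $H$ is connected, (a) shows that such a map is $H$-invariant if and only if it is $U$-invariant.

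Averaging over $U$ preserves smoothness and holomorphy and commutes with left translations. It is therefore a continuous $G$-equivariant projection onto $\Omega^p(X)$. Its transpose is an idempotent endomorphism of the free module $A\otimes W_p$, and its image is identified with $P_p$. This gives $P_p$ the structure of a projective $A$-module. The differentials commute with $G$, so they are morphisms.

(B) By reflexivity,
$$
\Hom_A(P_p,\CC_\chi)=\{\eta\in\Omega^p(X):\ g^*\eta=\chi(g)\eta\ \text{ for all }g\in G\}.
$$
Call the forms on the right \emph{semi-invariant}. We show that the semi-invariant $n$-forms make up a line and that every semi-invariant $(n-1)$-form is closed.

Let $\omega_r$ be a non-zero right-invariant form of top degree on $G$. Left translation by $g$ multiplies it by $\chi(g)$. Let $Y_1,\dots,Y_m$ be a basis of $\fh$, regarded as left-invariant vector fields, and put
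$$
\widetilde\omega=\iota_{Y_1}\cdots\iota_{Y_m}\omega_r.
$$
This form vanishes on vectors tangent to the fibres of $G\to X$. By~(a), $\fh$ is reductive, so the adjoint action of $H$ on $\fh$ has determinant~$1$. Hence $\widetilde\omega$ is invariant under right translations by $H$. It descends to a nowhere vanishing semi-invariant $n$-form $\omega$ on $X$. Every other semi-invariant $n$-form is a constant multiple of $\omega$.

Now let $\eta$ be a semi-invariant $(n-1)$-form. In the real case $\chi$ is real, so we may assume that $\eta$ is real. Then $\eta=\iota_Z\omega$ for a $G$-invariant vector field $Z$. The value of $Z$ at the base point is an $H$-fixed vector in $\fg/\fh$. Averaging over $U$ lifts it to a $U$-fixed vector $Y\in\fg$, and $Y$ commutes with $\fh$ by~(a).

The flow of $Z$ is induced by right translations by $\exp tY$. These preserve $\omega_r$ and each $Y_i$, hence also $\widetilde\omega$. So $d\eta=L_Z\omega=0$, and $\Ext^n_A(\CC,\CC_\chi)\cong\CC$.

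Finally, $\CC_\chi\ptens{A}P_\bullet$ is a complex of finite-dimensional spaces, and its dual is $\Hom_A(P_\bullet,\CC_\chi)$. This gives the assertion about $\Tor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(A)]
Apply Proposition~\ref{derham} with $H=U=K$, and then Lemma~\ref{hopf}(B).
\end{proof}

\subsection*{Groups with many components}

\begin{proof}[Proof of Theorem~\ref{general}]
Put $A=\EE(G)$, $A^\circ=\EE(G^\circ)$, $d=d(G^\circ)$ and $c=\cd_\CC\Gamma$. Spaces of countable dimension carry the finest locally convex topology, so that $\CC[\Gamma]=\EE(\Gamma)$. By Lemma~\ref{hopf}(B), it suffices to show that $\hd_A\CC=d+c$.

(1) \emph{The upper bound.} Let $P_\bullet$ be the resolution \eqref{res} for $G^\circ$. As a right $A^\circ$-module, $A\cong\CC[\Gamma]\ptn A^\circ$. Hence $A\ptens{A^\circ}P_\bullet$ is a projective resolution of $\CC[\Gamma]$ over $A$ of length $d$.

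Truncating the bar resolution for $\Gamma$ gives an exact sequence
$$
0\leftarrow\CC\leftarrow V_0\leftarrow\cdots\leftarrow V_c\leftarrow0
$$
of projective $\CC[\Gamma]$-modules of countable dimension. It is admissible, because all linear maps between these spaces are continuous. Each $V_i$ is a retract of $\CC[\Gamma]\ptn E$ with $E$ of countable dimension, so $\hd_AV_i\le d$. Dimension shifting gives $\hd_A\CC\le d+c$.

(2) \emph{The lower bound.} Let $F_p=\EE(G^{p+1})$ be the terms of the bar resolution of $\CC$ over $A$. They are free over $A^\circ$ as well. For an $A$-module $M$, the group $\Gamma$ acts on $\Hom_{A^\circ}(F_p,M)$, and the invariants are $\Hom_A(F_p,M)$.

The space $F_p$ is the locally convex direct sum of the spaces $\EE(G'\times G^p)$, where $G'$ runs over the components of $G$. So $\Hom_{A^\circ}(F_p,M)$ is a product whose factors are permuted simply transitively by $\Gamma$. It is therefore a coinduced $\Gamma$-module, and we obtain a spectral sequence of vector spaces
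$$
H^p(\Gamma,\Ext^q_{A^\circ}(\CC,M))\Longrightarrow\Ext^{p+q}_A(\CC,M).
$$
Its terms vanish for $p>c$ and for $q>d$. Thus
\begin{equation}\label{corner}
\Ext_A^{c+d}(\CC,M)\cong H^c(\Gamma,\Ext^d_{A^\circ}(\CC,M)).
\end{equation}

Let $\chi=\det\Ad$ on $G$. By Proposition~\ref{derham}(B), the space $\Ext^d_{A^\circ}(\CC,\CC_\chi)$ is one-dimensional. So $\Gamma$ acts on it by some character $\varepsilon$. Put $V=\CC_{\varepsilon^{-1}}\otimes V_c$ and $M=\CC_\chi\otimes V$. The natural map
$$
\Ext^d_{A^\circ}(\CC,\CC_\chi)\otimes V\to\Ext^d_{A^\circ}(\CC,M)
$$
is $\Gamma$-equivariant. It is bijective, as one sees by computing both sides with $P_\bullet$, whose terms are retracts of finitely generated free modules.

Hence the right side of \eqref{corner} is $H^c(\Gamma,V_c)$. For $c=0$ this is $\CC$. For $c>0$ it contains the class of the identity map of $V_c$. This class is non-zero, since otherwise $V_c\to V_{c-1}$ would split and $\cd_\CC\Gamma$ would be less than $c$.
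\end{proof}

\section{Proof of the theorem on envelopes}\label{s:env}

Throughout this section $G$ is a connected real Lie group.

\subsection*{Reduction to the complex case}
We recall the construction of the universal complexification \cite{Ho}. Let $\widetilde G$ and $\widetilde Q$ be the simply connected groups with Lie algebras $\fg$ and $\fg_\CC$. Let $j\colon\widetilde G\to\widetilde Q$ be the natural homomorphism, and let $Z$ be the kernel of $\widetilde G\to G$.

Denote by $N$ the smallest closed complex subgroup of $\widetilde Q$ containing $j(Z)$. It is central, because $j(Z)$ is central. Put $Q=\widetilde Q/N$. Then $j$ induces a homomorphism $\gamma\colon G\to Q$, and hence a homomorphism $\sigma\colon\EE(G)\to\AN(Q)$.

\begin{pr}\label{same}
The map $\sigma$ induces topological isomorphisms
$$
\widehat{\EE}(G)\cong\widehat{\AN}(Q)\quad\text{and}\quad\widehat{\EE}(G)^{\mathrm{PI}}\cong\widehat{\AN}(Q)^{\mathrm{PI}}.
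$$
\end{pr}

\begin{proof}
The space $d\gamma(\fg)$ spans $\Lie Q$ over $\CC$. So a holomorphic function on $Q$ that vanishes on $\gamma(G)$ has zero Taylor series at the identity, and is therefore zero. By the Hahn--Banach theorem, $\sigma$ has dense image. (For real forms this observation is due to Litvinov \cite{Li}.)

Let $\varphi\colon\EE(G)\to B$ be a continuous homomorphism to a Banach algebra. Then $\rho(g)=\varphi(\delta_g)$ is a smooth homomorphism $G\to B^\times$. The complex linear extension of its differential integrates to a holomorphic homomorphism $\widetilde\rho\colon\widetilde Q\to B^\times$ \cite[Chapter~III, \S\,6]{Bou}. Comparing differentials shows that $\widetilde\rho j$ is the lift of $\rho$ to $\widetilde G$. The kernel of $\widetilde\rho$ is thus a closed complex subgroup containing $j(Z)$, and so it contains $N$.

We obtain a holomorphic homomorphism $\rho_\CC\colon Q\to B^\times$ with $\rho_\CC\gamma=\rho$. As an element of $\mathcal O(Q)\ptn B$, it defines a continuous linear map $\psi\colon\AN(Q)\to B$ with $\psi(\delta_q)=\rho_\CC(q)$. By density of delta-functions, $\psi$ is multiplicative and $\psi\sigma=\varphi$.

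It follows that composition with $\sigma$ is a bijection between the continuous submultiplicative seminorms on $\AN(Q)$ and those on $\EE(G)$. Corresponding seminorms have the same Banach completion. Both isomorphisms follow.
\end{proof}

\subsection*{A homogeneous space of the complexification}
Let $H$ be the connected complex subgroup of $Q$ whose Lie algebra is spanned by $d\gamma(\fs+\fk)$.

\begin{pr}\label{pair}
The subgroup $H$ is closed, and the pair $(Q,H)$ satisfies conditions \emph{(a)} and \emph{(b)} of \S\,\ref{s:dist} with $n=b(G)$. Moreover, $d\gamma$ induces an isomorphism
$$
\fg_\CC/(\fs+\fk)_\CC\cong\Lie Q/\Lie H.
$$
\end{pr}

\begin{proof}
Since $[\fk,\fs]\subset\fs$, the space $\fs+\fk$ is a subalgebra with ideal $\fs$. Let $\fr$ be the radical of $\fg$, and put $\ft=(\fs+\fk)\cap\fr$. Then $\fs+\fk=\fs\oplus\ft$ and $[\ft,\fs]\subset\fs\cap\fr=0$.

Write $\widetilde Q=\widetilde R\rtimes\widetilde S$ in accordance with the decomposition $\fg_\CC=\fr_\CC\rtimes\fs_\CC$. Let $\widetilde T\subset\widetilde R$ be the connected subgroup with Lie algebra $\ft_\CC$. By Lemma~\ref{solv} of the appendix, $\widetilde T$ is closed and $\widetilde R/\widetilde T\cong\CC^{b(G)}$. So the connected subgroup $\widetilde H=\widetilde T\widetilde S$, whose Lie algebra is $(\fs+\fk)_\CC$, is closed. Furthermore,
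$$
\widetilde Q/\widetilde H\cong\widetilde R/\widetilde T\cong\CC^{b(G)}.
$$

As $G/K$ is simply connected, the preimage of $K$ in $\widetilde G$ is connected. It contains $Z$ and has Lie algebra $\fk$. Therefore $j(Z)\subset\widetilde H$, and hence $N\subset\widetilde H$. Thus $H=\widetilde H/N$ is closed and $Q/H\cong\widetilde Q/\widetilde H$. This proves~(b) and the last assertion.

It remains to check~(a). A compact group of automorphisms of a complex semisimple Lie algebra preserves some compact real form. So $\fs_\CC$ has a compact real form $\mathfrak u_0$ invariant under $\Ad K$. The corresponding connected subgroup $U_0$ of $Q$ is compact by Weyl's theorem, and it is normalized by $\gamma(K)$. Hence $U=U_0\gamma(K)$ is a compact connected subgroup of $H$. Its Lie algebra spans $\Lie H$ over $\CC$.
\end{proof}

\subsection*{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}(B)]
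Put $b=b(G)$, and let $\chi=\det\Ad$ on $Q$. Propositions~\ref{pair} and~\ref{derham} and Lemma~\ref{hopf}(B) give
$$
\db\AN(Q)=b\quad\text{and}\quad\Tor_b^{\AN(Q)}(\CC_\chi,\CC)\ne0.
$$
By Proposition~\ref{same} and Theorem~\ref{aristov}, there is a homological epimorphism $\AN(Q)\to D$. The one-dimensional modules $\CC_\chi$ and $\CC$ are $D$-modules. Hence $\db D\le b$ and $\Tor_b^D(\CC_\chi,\CC)\ne0$, so that $\wdh_D\CC\ge b$. All six dimensions lie between $\wdh_D\CC$ and $\db D$.
\end{proof}

\section{Proof of the theorems on Banach modules and epimorphisms}\label{s:last}

\subsection*{Banach modules}

\begin{proof}[Proof of Theorem~\ref{banach}]
If $D=\EE(G)$, put $A=D$ and let $P_\bullet$ be the resolution \eqref{res} for $(G,K)$. If $D$ is an envelope, put $A=\AN(Q)$ and use the resolution for $(Q,H)$. In both cases $D$ is nuclear, $A\to D$ is a homological epimorphism, and $P_\bullet$ has length $n=\dg D$. It suffices to find a $D$-module $Y$ with $\Ext^n_A(M,Y)\ne0$.

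Let $\chi=\det\Ad$ on the relevant group. The automorphism $\delta_g\mapsto\chi(g)\delta_g$ of $A$ extends to $D$. Let $Y$ be $D$ with the left action twisted by this automorphism. Let $L$ be the space of continuous linear maps $M\to Y$, with the topology of uniform convergence on the unit ball. The group acts on $L$ by
$$
(gT)(x)=\chi(g)\,\delta_g\,T(\delta_{g^{-1}}x),
$$
where the product on the right is taken in $D$.

Fix a non-zero $m\in M$ and define $r\colon D\to M$ by $r(a)=am$. A continuous map from a nuclear space to a Banach space is nuclear. So $r=\sum\lambda_if_i\otimes m_i$, where $(\lambda_i)$ is summable, $(f_i)$ is equicontinuous and $(m_i)$ is bounded. A nuclear operator on a nuclear space has a well-defined trace \cite{Gr}. Hence
$$
\tau(T):=\tr(Tr)=\sum\lambda_if_i(Tm_i)
$$
is a continuous functional on $L$.

The operator $(gT)r$ is $\chi(g)$ times the conjugate of $Tr$ by left multiplication by $\delta_g$. Therefore $\tau(gT)=\chi(g)\tau(T)$. Also $\tau\ne0$, because for $\ell\in M^*$ and $T=\ell(\cdot)1$ we have $\tau(T)=\ell(m)$.

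For a left $A$-module $P$, define
$$
\tau_P\colon\Hom_A(P\ptn M,Y)\to\Hom_A(P,\CC_\chi),\qquad\tau_P(f)(p)=\tau\bigl(f(p\otimes\cdot)\bigr).
$$
This map is natural in $P$. For $P=A$, the isomorphism in the proof of Lemma~\ref{hopf}(A) identifies it with $\tau\colon L\to\CC$, which is onto. So $\tau_P$ is onto for every retract of a finitely generated free module, in particular for $P_n$.

By Lemma~\ref{hopf}(A), $P_\bullet\ptn M$ is a projective resolution of $M$. The maps $\tau_{P_p}$ form a morphism of complexes that is onto in the top degree. Hence $\Ext^n_A(M,Y)$ maps onto $\Ext^n_A(\CC,\CC_\chi)$, which is non-zero by Proposition~\ref{derham}(B).
\end{proof}

\subsection*{Homological epimorphisms}

\begin{proof}[Proof of Theorem~\ref{epi}]
$(1)\Rightarrow(2)$. By Theorem~\ref{main}(A) and the preservation of $\Tor$, we have $\Tor^D_{d(G)}(\CC_\chi,\CC)\ne0$. So $d(G)\le\dg D=b(G)\le d(G)$.

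$(2)\Rightarrow(3)$. The equality $b(G)=d(G)$ means that $\fs\subset\fk$. Hence $\fs$ is compact.

$(3)\Rightarrow(1)$. The connected subgroup of $G$ with Lie algebra $\fs$ is compact and normalized by $K$. By maximality of $K$, it lies in $K$. Thus $\fs+\fk=\fk$, and we may take $U=\gamma(K)$ in condition~(a) for $(Q,H)$.

Let $P_\bullet$ and $P'_\bullet$ be the resolutions \eqref{res} for $(G,K)$ and $(Q,H)$. Transposing the pull-back of forms along $G/K\to Q/H$ gives a morphism of complexes
\begin{equation}\label{comp}
\AN(Q)\ptens{\EE(G)}P_\bullet\to P'_\bullet.
\end{equation}

By Proposition~\ref{pair}, $d\gamma$ identifies the spaces $W_p$ for the two pairs, compatibly with the action of $K$. The module $P_p$ is the image of the averaging idempotent on $\EE(G)\otimes W_p$. This idempotent is right multiplication by a matrix over $\EE(G)$. Applying $\sigma$ to the entries gives the matrix of the averaging idempotent on $\AN(Q)\otimes W_p$, whose image is $P'_p$. So \eqref{comp} is an isomorphism.

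By Lemma~\ref{hopf}(C), $\sigma$ is a homological epimorphism. By Proposition~\ref{same} and Theorem~\ref{aristov}, so is $\AN(Q)\to D$. Their composition is the map in~(1).
\end{proof}

\appendix

\section{Quotients of solvable groups}

The following classical fact was used in the proof of Proposition~\ref{pair}. We include the short argument for completeness.

\begin{lm}\label{solv}
Let $R$ be a simply connected solvable complex Lie group, and let $T$ be the connected subgroup corresponding to a complex subalgebra $\ft$ of $\fr=\Lie R$. Then $T$ is closed, and $R/T$ is biholomorphic to $\CC^n$ with $n=\dim\fr/\ft$.
\end{lm}

\begin{proof}
We use induction on $\dim R$, the case $\dim R=0$ being trivial. Choose an ideal $\fr_1$ of codimension one in $\fr$. For each $Y\notin\fr_1$ we have $R=R_1\rtimes\exp(\CC Y)$, where $R_1$ is the simply connected group with Lie algebra $\fr_1$ and $\exp(\CC Y)\cong\CC$.

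If $\ft\subset\fr_1$, then $T$ is closed in $R_1$ by the induction hypothesis, and $R/T\cong\CC\times R_1/T$. Otherwise choose $Y\in\ft\setminus\fr_1$. Then $T=T_1\exp(\CC Y)$, where $T_1\subset R_1$ corresponds to $\ft\cap\fr_1$. Hence $T$ is closed and $R/T\cong R_1/T_1$. In both cases the induction hypothesis gives the result.
\end{proof}

\end{document}
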